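# A short proof of the finiteness theorem for eventually self-similar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perego and Tarocchi gave a criterion for an eventually self-similar group to have type $F_n$. We prove a corrected form of it in about a page, using only a directed poset and Brown's criterion for cocompact actions. A correction is unavoidable: we construct a group that satisfies the printed hypotheses for type $F_\infty$ and is not finitely generated.

## 1. Introduction

Perego and Tarocchi [PT] attach an *eventually self-similar group* $E=E_{\mathcal R}\mathbb G$ to an almost expanding replacement system $\mathcal R$ and a compatible self-similar tuple $\mathbb G=(G_c)$. Let $d$ be the largest number of edges in a replacement hypergraph. Their main theorem [PT, Main Theorem and Theorem 5.20] says:

> If $\mathcal R$ is $m$-contractive and all $G_c$ have type $F_{\lfloor m/d\rfloor}$, then so does $E$. If $\mathcal R$ is $\infty$-contractive and all $G_c$ have type $F_\infty$, then so does $E$.

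It builds on work of Brown [Br], Belk–Forrest [BF] and Skipper–Witzel–Zaremsky [SWZ]. Related general frameworks are [FH, Fa, Li].

The only proof I know in this generality is that of [PT]. It constructs a category, decomposes it as a Zappa–Szép product, verifies the Ore conditions and finds a Garside family. It then applies Witzel's theorem [Wi], which rests on a Stein-type complex and Morse theory. The descending links are handled by the Belk–Forrest theorem on grounded complexes.

**What is new.**

* Section 3 gives a direct proof that uses none of this machinery and takes only definitions from [PT].
* Section 4 treats the borderline case $d\mid m$, where the argument of [PT] has a gap, apart from one degenerate situation. It is not needed for $\infty$-contractive systems.
* Section 5 shows that the printed statement is false without a further hypothesis.

Section 2.3 says exactly how our theorem differs from the printed one.

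The ideas in Section 3 come from several sources. Working directly in a directed poset is Brown's original method [Br]. Our tiles are modelled on [FH]. Counting against one fixed family of contractions comes from [BF], and the union of stars is Barmak's star cluster [Ba]. We prove what we need from these.

Apart from elementary homotopy theory, and the fact that type $F_n$ is preserved by finite products and commensurability, the proof uses one result.

**Brown's criterion** ([Br]; [Ge, Theorem 7.3.1]). *Let a group act on an $(n-1)$-connected simplicial complex with finitely many orbits of simplices. Suppose that the stabilizer of each simplex fixes it pointwise and has type $F_n$. Then the group has type $F_n$.*

## 2. Definitions and results

### 2.1. The group

Fix a finite set of colours, and an integer $k_c\ge2$ for each colour $c$. A *hypergraph* has finitely many edges and no isolated vertices. Each edge $e$ has a colour $c(e)$ and vertices $\lambda_e(1),\dots,\lambda_e(k_{c(e)})$. A pair $(e,i)$ is a *port*. It is *shared* if another port lies at the same vertex $\lambda_e(i)$.

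A *replacement system* consists of a base hypergraph $\Gamma_0$ and, for each colour $c$, a hypergraph $R_c$ with $k_c$ distinct numbered boundary vertices. Replacing an edge $e$ of $\Gamma$ by $R_{c(e)}$ gives $\Gamma\triangleleft e$, whose new edges are named $ea$, for $a$ an edge of $R_{c(e)}$. Zero or more such steps give an *expansion* of $\Gamma$.

The system is *almost expanding* if each colour $c$ is of one of two kinds:

* No edge of $R_c$ contains two boundary vertices. Then $R_c$ has at least two edges.
* The colour is *trivial*: $R_c$ is a single edge of colour $c$, and edges of this colour never meet other edges. Replacing such an edge changes nothing, and we do not count it as a step.

Let $\Omega_\Gamma$ be the set of infinite words $e_0e_1\cdots$, where $e_0$ is an edge of $\Gamma$ and $e_{j+1}$ is an edge of $R_{c(e_j)}$. Prefixes name edges of expansions. A word *represents* a vertex if all its long prefixes contain that vertex. Two words are *glued* if they are equal or represent a common vertex. Expanding $\Gamma$ changes neither $\Omega_\Gamma$ nor the gluing.

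Put $\Omega=\Omega_{\Gamma_0}$ and $\Omega_c=\Omega_{R_c}$. Let $B_{c,i}\subseteq\Omega_c$ be the set of words representing the $i$th boundary vertex. We identify the port $(e,i)$ with the set $eB_{c(e),i}$. The gluing on $\Omega_\Gamma=\bigsqcup_e e\,\Omega_{c(e)}$ then consists of the gluing of each $\Omega_{c(e)}$, together with the gluing of ports that lie at the same vertex.

Let $G_c$ be a group of permutations of $\Omega_c$, for each $c$. A *diagram* $\Gamma\to\Delta$ is a bijection $\Omega_\Gamma\to\Omega_\Delta$ that preserves gluing in both directions and has the form
$$e\alpha\longmapsto e'\,g_e(\alpha),\qquad g_e\in G_{c(e)},$$
where $e\mapsto e'$ is a colour-preserving bijection of edges. (For trivial $e$, we also ask that $e$ and $e'$ have the same pattern of repeated vertices, up to order.) The tuple $\mathbb G=(G_c)$ is *self-similar and compatible* if each $G_c$ consists of diagrams $R_c\to R_c$. We assume this throughout.

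A map of the displayed form preserves gluing exactly when it matches up the shared ports, respecting which of them lie at a common vertex. Matching the remaining ports of $e$ and $e'$ arbitrarily gives the labelled $\pi$-isomorphisms of [PT, Definition 4.9].

A *piecewise diagram* $\Gamma\to\Delta$ is a diagram from an expansion of $\Gamma$ to an expansion of $\Delta$. By self-similarity, a diagram $\Gamma\to\Delta$ is also a diagram $\Gamma\triangleleft e\to\Delta\triangleleft e'$. Moreover, any two expansions of a hypergraph have a common expansion. Hence piecewise diagrams are closed under composition and inversion. The group $E$ consists of the piecewise diagrams $\Gamma_0\to\Gamma_0$. (In [PT] they are viewed as homeomorphisms of $\Omega$ modulo gluing.)

### 2.2. The theorems

Fix a class $\mathcal H$ of hypergraphs that contains $\Gamma_0$ and is closed under expansion. We count its members up to isomorphism. In [PT], $\mathcal H$ consists of the expansions of $\Gamma_0$. Another choice, in the spirit of [BF], is the *full class* of all hypergraphs with a piecewise diagram to $\Gamma_0$.

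A *contraction* of $\Gamma\in\mathcal H$, called a simple $\pi$-contraction in [PT], is a diagram $\psi\colon\Delta\triangleleft e\to\Gamma$ with $\Delta\in\mathcal H$. Its *support* is the image of the set of new edges, so it has at most $d$ elements. Contractions are *parallel* if their supports are pairwise disjoint. The class is *$m$-contractive* if all but finitely many of its members have $m$ parallel contractions. It is *$\infty$-contractive* if this holds for every $m$.

The proof in [PT] takes the following two properties for granted. We make them explicit.

**(P)** For all but finitely many $\Gamma\in\mathcal H$, parallel contractions can be performed simultaneously. That is, given parallel $\psi_i\colon\Delta_i\triangleleft e_i\to\Gamma$, there are $\Delta\in\mathcal H$, edges $f_i$ of $\Delta$ with $c(f_i)=c(e_i)$, and a diagram $\psi\colon\Delta\triangleleft f_1\cdots\triangleleft f_k\to\Gamma$ with $\psi(f_i\alpha)=\psi_i(e_i\alpha)$.

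**(S$_n$)** For each edge $e$ of each $\Gamma\in\mathcal H$, the group
$$G_e=\{g\in G_{c(e)} : gB_{c(e),i}=B_{c(e),i}\text{ for every shared port }(e,i)\}$$
has type $F_n$.

**Theorem A.** *Let $n\ge1$. Suppose that $\mathcal H$ is $m$-contractive and satisfies (P) and (S$_n$). Then $E$ has type $F_n$ in each of the following cases:*

*(a) $m>nd$;*

*(b) $m=nd$, and for all but finitely many $\Gamma\in\mathcal H$ the supports of all contractions of $\Gamma$ together cover more than $md$ edges.*

*In particular, if $\mathcal H$ is $\infty$-contractive and satisfies (P), then $E$ inherits type $F_n$ from the groups $G_e$, for every $n\le\infty$.*

**Theorem B.** *There is a one-colour replacement system whose class of expansions is $\infty$-contractive and satisfies (P), with a compatible self-similar group that is free of rank $3$, such that $E$ is not finitely generated.*

### 2.3. Comparison with the printed statement

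1. **Stabilizers.** The proof of [PT, Proposition 5.10] treats $G_e$ as all of $G_{c(e)}$. If shared ports have finite orbits under $G_{c(e)}$, then $G_e$ has finite index, and (S$_n$) follows from the hypothesis of [PT]. This is so in the applications in [PT, §6]. Theorem B shows that in general type $F_n$ of the $G_c$ is not enough.

2. **Simultaneous contraction.** Property (P) is asserted in [PT, §5.2 and Remark 5.13] and used in Proposition 5.15 there. It always holds for the full class: replace each support by an edge, and put two ports at the same vertex when their images are glued. Simultaneous contraction can, however, leave the class of expansions. With the rule for Thompson's group $V$ and a base of three disjoint edges, four edges cannot be contracted to two.

3. **The case $d\mid m$.** In [PT, Lemma 5.18], $m$ contractions are counted as an $m$-simplex, but they span an $(m-1)$-simplex. The resulting Corollary 5.19 fails for $V$: four disjoint edges have two parallel contractions, yet their complex of contractions is disconnected. With the count corrected, that argument gives exactly case (a). Case (b) recovers the printed bound $\lfloor m/d\rfloor$ unless infinitely many hypergraphs have all their contractions confined to $md$ edges.

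Thus Theorem A contains everything that the argument of [PT] establishes. Two parts of the printed claim are proved neither there nor here: I do not know whether (P), or the proviso in (b), can be dropped.

## 3. Proof of Theorem A(a)

We identify a poset with its order complex.

### Step 1. A contractible poset

A *tile* of colour $c$ is an injection $t\colon\Omega_c\to\Omega$, taken up to precomposition with $G_c$. If $c$ is nontrivial, the *children* of $t$ are the tiles $\alpha\mapsto t(a\alpha)$, for $a$ an edge of $R_c$. By self-similarity, the set of children does not depend on the representative. Their images properly partition the image of $t$, so $t$ and its descendants form a rooted tree. We count $t$ as descending from itself.

A piecewise diagram $\varphi\colon\Gamma\to\Gamma_0$ with $\Gamma\in\mathcal H$ defines a *tiling*
$$[\Gamma,\varphi]=\{\,\alpha\mapsto\varphi(e\alpha)\ :\ e\text{ an edge of }\Gamma\,\}.$$
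This is a finite set of tiles whose images partition $\Omega$. By definition,
$$[\Gamma,\varphi]=[\Gamma',\varphi']\iff\varphi^{-1}\varphi'\text{ is a diagram }\Gamma'\to\Gamma. \tag{1}$$

Let $X$ be the set of tilings. Replacing a tile by its children corresponds to expanding an edge, so it gives another tiling. Write $y\le x$ if $x$ arises from $y$ by such replacements. Equivalently, every tile of $x$ descends from a tile of $y$. The group $E$ acts on the poset $X$ by postcomposition.

By (1), every tiling lies below some $[\Gamma,\mathrm{id}]$ with $\Gamma$ an expansion of $\Gamma_0$. Any two of these have an upper bound. So every finite subcomplex of $X$ lies in a cone, and **$X$ is contractible**.

Call a nontrivial tile $t$ a *contraction* of $x\in X$ if its children belong to $x$ and replacing them by $t$ gives a tiling $x/t$. Its *support* is its set of children. By (1), the contractions of $[\Gamma,\varphi]$ are exactly the tiles $\alpha\mapsto\varphi\psi(e\alpha)$, where $\psi\colon\Delta\triangleleft e\to\Gamma$ is a contraction of $\Gamma$, and the supports correspond.

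The hypotheses therefore give an $N$ such that, whenever $|x|>N$:

* $x$ has a set $M$ of $m$ parallel contractions;
* performing any set $\sigma$ of parallel contractions of $x$ gives a tiling $x/\sigma$.

### Step 2. If $|x|>N$, then $X_{<x}$ is $(n-1)$-connected

Let $K$ be the simplicial complex whose simplices are the nonempty sets of parallel contractions of $x$.

For $y<x$, let $s(y)$ be the set of contractions of $x$ that descend from a tile of $y$. This set is nonempty, since we can undo the last replacement leading from $y$ to $x$. Its members are parallel, since distinct nodes of a forest have no common child.

The maps $y\mapsto s(y)$ and $\sigma\mapsto x/\sigma$ between $X_{<x}$ and the face poset of $K$ reverse order, and
$$y\le x/s(y),\qquad \sigma\subseteq s(x/\sigma).$$
Pointwise comparable poset maps are homotopic, so both composites are homotopic to the identity. Hence $X_{<x}\simeq K$.

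Now consider the union of closed stars
$$U=\bigcup_{t\in M}\operatorname{st}(t)\subseteq K.$$
Being parallel is a pairwise condition. So for every nonempty $\tau\subseteq M$ we have $\bigcap_{t\in\tau}\operatorname{st}(t)=\operatorname{st}(\tau)$, which is a cone. A finite union of contractible subcomplexes with all intersections contractible is contractible, by induction on their number. Thus $U$ is contractible.

If a simplex $\sigma$ has at most $n$ vertices, its supports contain at most $nd<m$ tiles. They therefore miss the support of some $t\in M$, and $\sigma\in\operatorname{st}(t)$. So the $(n-1)$-skeleton of $K$ lies in $U$, and $K$ is $(n-1)$-connected.

### Step 3. The action on small tilings

Let $X_N=\{x\in X:|x|\le N\}$. We obtain $X$ from $X_N$ by adding the other tilings in order of size. Adding $x$ cones off the $(n-1)$-connected subcomplex $X_{<x}$, which does not change $\pi_i$ for $i\le n-1$. Since $X$ is contractible, $X_N$ is $(n-1)$-connected.

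There are finitely many hypergraphs with at most $N$ edges, and $\varphi'\varphi^{-1}\in E$ carries $[\Gamma,\varphi]$ to $[\Gamma,\varphi']$. So $X_N$ has finitely many orbits of vertices. Each vertex has only finitely many vertices of $X_N$ above it. Hence there are finitely many orbits of simplices, and the stabilizer of a simplex has finite index in the stabilizer of its least vertex. It fixes the simplex pointwise, because it preserves the order.

By (1), the stabilizer of $[\Gamma,\varphi]$ is isomorphic to the group of diagrams $\Gamma\to\Gamma$. This group permutes the finitely many edges and shared ports of $\Gamma$. The kernel of that action is $\prod_e G_e$, which has type $F_n$ by (S$_n$). So all simplex stabilizers have type $F_n$.

By Brown's criterion, $E$ has type $F_n$. ∎

## 4. The borderline case: proof of Theorem A(b)

Let $m=nd$. Enlarge $N$ so that the proviso in (b) holds for hypergraphs with more than $N$ edges, and let $|x|>N+m$. It suffices to show that $K$ is still $(n-1)$-connected, since Step 3 then applies to $X_{N+m}$.

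The contractible subcomplex $U$ contains the $(n-2)$-skeleton of $K$. So $K\simeq K/U$, and the $(n-1)$-skeleton of $K/U$ is a wedge of spheres, one for each $(n-1)$-simplex outside $U$. Call an $(n-1)$-simplex *null* if it lies in $U$ or its sphere is null-homotopic in $K/U$. If all but one of the facets of an $n$-simplex are null, so is the last. We must show that every simplex $\sigma=\{t_1,\dots,t_n\}$ outside $U$ is null.

The supports of $\sigma$ contain at most $m$ tiles and meet all $m$ supports of $M$. So $M$ splits into blocks $M_1,\dots,M_n$ of size $d$, where $M_i$ consists of the members whose supports meet that of $t_i$.

Say that a contraction has *type $i$* if its support meets all $d$ supports of $M_i$. Its support then consists of one tile from each of them. Call a simplex *full* if it consists of one contraction of each type. In particular, $\sigma$ is full.

Let $\tau$ be full and let $\tau\cup\{u\}$ be an $n$-simplex. Unless $u$ has type $i$, the facet omitting the type-$i$ member of $\tau$ misses a support of $M_i$, and so lies in $U$. Therefore:

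1. If $u$ has no type, then $\tau$ is null.
2. If $u$ has type $i$, exchanging the type-$i$ member of $\tau$ for $u$ does not affect whether it is null.

The tiling $x/\sigma$ has more than $N$ tiles, so it has $m$ parallel contractions. At least $m-n$ of their supports avoid $t_1,\dots,t_n$. Each such contraction $u$ is also a contraction of $x$, because $x/u$ is obtained by expanding $(x/\sigma)/u$. Thus $\sigma$ extends to a set $M'$ of $m$ parallel contractions of $x$.

By 1, we may assume that every member of $M'$ has a type. At most $d$ have type $i$, since they use distinct tiles of any one support of $M_i$. As $m=nd$, there are exactly $d$ of each type.

By the proviso, some contraction $v$ of $x$ uses a tile outside the supports of $M$. It has at most $d-1$ tiles inside them. So $v$ has no type, and for each $i$ it is parallel to some $t_i'\in M'$ of type $i$. By 1, the simplex $\{t_1',\dots,t_n'\}$ is null. Applying 2 repeatedly inside $M'$ shows that $\sigma$ is null. ∎

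## 5. The counterexample: proof of Theorem B

**The system.** Use one colour, with $k_c=2$. Let $R$ consist of four disjoint edges $0,1,2,3$. Its boundary vertices are the initial vertex of $0$ and the terminal vertex of $3$. Let $\Gamma_0$ consist of two edges $p,q$ that share only their initial vertex.

The gluing on $\Omega_c=\{0,1,2,3\}^\omega$ is trivial, so every self-similar group on this alphabet is compatible. The only distinct glued words in $\Omega$ are $p0^\infty$ and $q0^\infty$.

The expansions are the graphs consisting of a copy of $\Gamma_0$ and $3j$ isolated edges, for $j\geq 0$. Any four isolated edges support a contraction, so this class is $\infty$-contractive. Performing parallel contractions again gives a graph of this form, so (P) holds.

**The self-similar group.** By [VV, Theorem 1.1], the three states of the Aleshin automaton generate a free group of rank $3$. Thus the free group $G=\langle a,b,t\rangle$ has a faithful self-similar action on $\{2,3\}^\omega$. Keep its recursion on the letters $2,3$, and extend it by
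$$t(0\alpha)=1\,t(\alpha),\quad t(1\alpha)=0\,t^2(\alpha),\quad a(i\alpha)=i\,a(\alpha),\quad b(i\alpha)=i\alpha\qquad(i=0,1).$$
This is a self-similar action of $G$ on $\Omega_c$. It is faithful because its restriction to $\{2,3\}^\omega$ is faithful.

Let $H\le G$ be the stabilizer of $0^\infty$. Both $a$ and $b$ act trivially on $\{0,1\}^\omega$. Odd powers of $t$ change an initial letter $0$, while $t^{2j}(0\alpha)=0\,t^{3j}(\alpha)$. Hence $t^k$ fixes $0^\infty$ only for $k=0$. So $H$ is the kernel of the exponent sum of $t$, and it is free on the elements
$$a_k=t^kat^{-k},\qquad b_k=t^kbt^{-k}\qquad(k\in\mathbb Z).$$

Define an endomorphism $\theta$ of $H$ by $h(0\alpha)=0\,\theta(h)(\alpha)$. The recursion gives $\theta(b_k)=1$ and $\theta(a_k)=a_{f(k)}$, where
$$f(2j)=3j,\qquad f(2j+1)=3j+2.$$
The map $f$ is injective, and its image contains no integer congruent to $1$ modulo $3$. These integers are therefore pairwise inequivalent under the equivalence relation generated by $k\sim f(k)$.

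Let $A$ be the free abelian group on the infinitely many equivalence classes. The homomorphism $\mu\colon H\to A$ given by $a_k\mapsto[k]$ and $b_k\mapsto0$ is onto and satisfies $\mu\theta=\mu$.

**An infinitely generated quotient.** The stabilizer $E_0$ of $p0^\infty$ has index at most $2$ in $E$. For $g\in E_0$ and all large $i$, there are unique $j_i$ and $h_i\in H$ with
$$g(p0^i\alpha)=p0^{j_i}h_i(\alpha)\quad\text{for all }\alpha,$$
and $h_{i+1}=\theta(h_i)$. So $\mu(h_i)$ does not depend on $i$. Composing elements of $E_0$ multiplies these labels, so $g\mapsto\mu(h_i)$ is a homomorphism $E_0\to A$.

It is onto: for $h\in H$, the map $p\alpha\mapsto p\,h(\alpha)$, $q\alpha\mapsto q\alpha$ lies in $E_0$ and is sent to $\mu(h)$. Hence neither $E_0$ nor $E$ is finitely generated. ∎

## References

[Ba] J. A. Barmak, *Star clusters in independence complexes of graphs*, Adv. Math. 241 (2013); arXiv:1007.0418.

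[BF] J. Belk and B. Forrest, *Rearrangement groups of fractals*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1510.03133.

[Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.

[Fa] D. S. Farley, *Finiteness properties of generalized Thompson groups via expansion sets*, arXiv:2312.10211.

[FH] D. S. Farley and B. Hughes, *Finiteness properties of locally defined groups*, arXiv:2010.08035.

[Ge] R. Geoghegan, *Topological Methods in Group Theory*, Graduate Texts in Mathematics 243, Springer, 2008.

[Li] X. Li, *Left regular representations of Garside categories II. Finiteness properties of topological full groups*, arXiv:2110.04505.

[PT] D. Perego and M. Tarocchi, *Eventually self-similar groups acting on fractals*, arXiv:2412.04138.

[SWZ] R. Skipper, S. Witzel and M. C. B. Zaremsky, *Simple groups separated by finiteness properties*, Invent. Math. 215 (2019); arXiv:1712.05361.

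[VV] M. Vorobets and Y. Vorobets, *On a free group of transformations defined by an automaton*, Geom. Dedicata 124 (2007); arXiv:math/0601231.

[Wi] S. Witzel, *Classifying spaces from Ore categories with Garside families*, Algebr. Geom. Topol. 19 (2019); arXiv:1710.02992.
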